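\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Af}{\mathbb A_{\mathrm f}}
\newcommand{\co}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ddd}{\mathfrak d}
\newcommand{\lie}{\mathfrak g}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\aff}{\operatorname{Aff}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\gen}{\mathrm{gen}}
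\newcommand{\lam}{\lambda}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Sampling quartic and quintic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of drawing a random quartic or quintic field of
discriminant at most $X$ without listing all of them.
Over $\Q$ we draw an exactly uniform order with a resolvent ring, in a field
with Galois group $S_4$ or $S_5$, in expected time $\tO(\log X)$.
We also draw such a field, with statistical error at most $\varepsilon$,
in time polynomial in $\log X$ and $1/\varepsilon$.
Over any number field we draw an exactly uniform extension with this Galois
group and a prescribed Steinitz class, using polynomial time and a bounded
expected number of integer factorizations.
These results extend Gundlach's sampling of cubic rings to degrees four and five.
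\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix a number field $k$ with ring of integers $\co$, and let $n$ be $3$, $4$ or $5$.
We write $\Delta_{K/k}$ for the relative discriminant of $K/k$ and $\cN$ for
the norm of ideals. A field extension of degree $n$ is called {\em generic}
if its Galois closure has group $S_n$. For an integer $X\geq3$ we put
\[
\cE_n(X)=\{\text{field extensions $K/k$ of degree $n$ with }
\cN(\Delta_{K/k})\leq X\}/\cong.
\]
Let $\cE_n^\gen(X)$ be the subset of generic extensions. For an ideal class
$\aaa$ of $k$, let $\cE_n^\gen(X,\aaa)$ consist of its members with Steinitz
class $\aaa$, that is, with $\bigwedge^n_\co\co_K\cong\aaa$.

The size of each of these sets has the order of $X$, so they cannot be listed
when $X$ is large. Our aim is to draw a random member at a much smaller cost.
Our algorithms toss fair coins, and time is measured in bit operations.
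We always assume that the set to be sampled is not empty.
We begin with the case $k=\Q$.

\begin{thm}[Theorem \ref{thm:Q}]\label{thm:introQ}
Let $n=4$ or $5$ and fix a signature. Consider the generic fields of degree $n$
with this signature, and the orders in such fields, with discriminant at most
$X$ in absolute value. There are algorithms which, given $X$, return the following.
\begin{enumerate}[{\rm (1)}]
\item An exactly uniform pair of an order and a resolvent ring of it,
in expected time $\tO(\log X)$.
\item For $n=4$, an exactly uniform order, in expected time $\tO(\log X)$.
\item For given $0<\varepsilon<1$, a field whose distribution is within total
variation distance $\varepsilon$ of the uniform one, in expected time
$\varepsilon^{-1}(\log X)^{O(1)}$.
\end{enumerate}
\end{thm}

Here everything is counted up to isomorphism, and $\tO(t)$ stands for
$O(t(\log 2t)^{O(1)})$. The error in (3) is present only because no polynomial
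time test for the maximality of an order is known. If we allow factorization,
the error disappears and the base field may be arbitrary.

\begin{thm}[Theorem \ref{thm:k}]\label{thm:introk}
Each of $\cE_n(X)$, $\cE_n^\gen(X)$ and $\cE_n^\gen(X,\aaa)$ can be sampled
exactly uniformly in expected time $(\log X)^{O(1)}$ with an oracle that factors
integers up to $X$. For the last two sets the expected number of calls to the
oracle is bounded.
\end{thm}

Two further limitations should be noted. In degree five, Theorem
\ref{thm:introQ} (1) weights an order by the number of its resolvents. This
number is one for a maximal order, but we do not remove the weight in general.
Also, each algorithm contains finitely many constants from reduction theory,
which depend on $k$ and $n$. We prove that they exist and do not compute them.

\medskip

We now describe the background. The correspondence between cubic rings and
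binary cubic forms \cite{defa} allowed Davenport and Heilbronn \cite{dahe} to
count cubic fields, and Datskovsky and Wright \cite{dawr} did the same over any
number field. Wright and Yukie \cite{wryu} showed that prehomogeneous vector
spaces parameterize extensions of degree up to five. Bhargava
\cite{bh3,bh4,bhq,bhqq} developed the integral theory in degrees four and five
and counted these fields over $\Q$. Bhargava, Shankar and Wang \cite{bsw}
extended the counts to any base field, together with the equidistribution of
Steinitz classes, which Kable and Wright \cite{kawr} had proved in degrees two
and three.

On the computational side, Belabas \cite{belabas} used binary cubic forms to list
cubic fields in essentially linear time. To test heuristics beyond the range
of tables, Dummit and Voight \cite{duvo} sampled cubic fields ordered by height.
They remarked that Bhargava's work should in principle allow one to sample
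quintic fields, but that no method had been exhibited, and they used a table
instead. Gundlach \cite{gundlach} then showed how to draw an exactly uniform
cubic order over $\Z$ of bounded discriminant in expected time $\tO(\log X)$.
This is the closest earlier result known to us.

We take from \cite{gundlach} the plan of turning Bhargava's averaging method
into rejection sampling. One chooses a position in the cusp of a fundamental
domain, and then a lattice point in a box attached to that position.
In degrees four and five, generic points occur in boxes that have collapsed in
several directions, where the number of lattice points is much larger than the
volume. In \cite{bhq,bhqq} these boxes are bounded case by case.
We use a single inequality instead, Proposition \ref{prop:cusp}, which comes
from the action of the Lie algebra. Related comparisons of weights with roots
underlie the convergence theorems of H. Saito \cite{saito} and of Finis and Lapid
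\cite{fila} for prehomogeneous zeta functions. We also replace the continuous
average by a finite one, so that all the probabilities in our basic trial are
powers of two.

\medskip

The paper is arranged as follows. Section \ref{sec:pv} introduces the
representations, and Section \ref{sec:parameterization} relates their integral
orbits to extensions of $k$. The inequality for the cusps is proved in Section
\ref{sec:cusp}. In Section \ref{sec:reduction} we construct the boxes and
determine how often an orbit is represented in them. Section \ref{sec:trial}
describes one trial of the algorithm, and the theorems are deduced in Section
\ref{sec:sampling}.

\bigskip
\noindent
{\bf Notation.}
The cardinality of a finite set $Y$ is $\#Y$. If $Y$ is a variety and $S$ is a
ring, $Y_S$ is the set of $S$-points. We put $D=[k:\Q]$ and
$k_\infty=k\otimes\R$, and shorten $Y_{k_\infty}$ to $Y_\infty$.
At a finite place $v$ the completions are $k_v$ and $\co_v$. We put
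$\widehat\co=\prod_v\co_v$ and $\Af=\widehat\co\otimes\Q$.
All implied constants may depend on $k$ and $n$.

\section{Prehomogeneous vector spaces}\label{sec:pv}

In this section we fix the representations and state the known results
about them that we use.

\subsection{The representations}
Let $\widetilde G$, $V$, $\chi$, $d$ and $r$ be as in Table \ref{tab:pv}.
The elements of $V$ are binary cubic forms, pairs of ternary quadratic forms,
and quadruples of alternating $5\times5$ matrices, respectively.
For $n=3$ the action is $(gx)(v)=(\det g)^{-1}x(vg)$, and we put $G=\widetilde G$.
For $n=4,5$ we take the natural action, and let $G$ be the quotient of
$\widetilde G$ by its kernel $\{(t^{-2},t)\}\cong\gl(1)$.
For a field or a local ring $S$, the group $G_S$ is the image of
$\widetilde G_S$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&$\widetilde G$&$V$&$\chi$&$d$&$r$\\
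\hline\hline
$3$&$\gl(2)$&$\sym^3\aff^2$&$\det g$&$4$&$1$\\
\hline
$4$&$\gl(2)\times\gl(3)$&$\aff^2\otimes\sym^2\aff^3$
 &$(\det g_1)^3(\det g_2)^4$&$12$&$3$\\
\hline
$5$&$\gl(4)\times\gl(5)$&$\aff^4\otimes\wedge^2\aff^5$
 &$(\det g_1)^5(\det g_2)^8$&$40$&$7$\\
\hline
\end{tabular}
\vspace*{5pt}
\caption{The three representations}\label{tab:pv}
\end{table}

In each case $\dim G=\dim V=d$, the semisimple rank of $G$ is $r$, and $G$
contains the scalar multiplications of $V$. The character $\chi$ is defined on
$G$, and the determinant of $g$ on $V$ is $\chi(g)^2$.

To a point $x\in V_S$ is attached an $S$-algebra $R(x)$, free of rank $n$ with a
distinguished basis. Its structure constants are fixed integral polynomials in
$x$ \cite{defa,bh3,bh4}. The discriminant $P(x)$ of this basis is an absolutely
irreducible polynomial of degree $d$, and $P(gx)=\chi(g)^2P(x)$.
We put $V^\sst=\{x\mid P(x)\neq0\}$.
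For the next proposition see \cite{wryu,bh3,bh4} and \cite[\S3]{bsw}.

\begin{prop}\label{prop:known}
Let $F$ be a field of characteristic zero.
\begin{enumerate}[{\rm (1)}]
\item The map $x\mapsto R(x)$ induces a bijection from
$G_F\backslash V_F^\sst$ to the set of isomorphism classes of \'etale
$F$-algebras of degree $n$.
\item The stabilizer $Z_x$ of $x\in V_F^\sst$ is isomorphic, as a group scheme
over $F$, to the automorphism group of $R(x)$. It is contained in no proper
parabolic subgroup of $G$.
\item Let $F=k_v$. In each $G_F$-orbit in $V_F^\sst$, the points
$x\in V_{\co_v}$ whose $\co_v$-algebra $R(x)$ is a maximal order form exactly one
$G_{\co_v}$-orbit. The stabilizer in $G_F$ of such a point lies in $G_{\co_v}$.
\end{enumerate}
\end{prop}

We recall the reason for the last assertion of (2). Up to duality and scalars,
$Z_x$ acts on the standard modules of the factors of $\widetilde G$ as it acts on
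$R(x)/F$ and, for $n=4,5$, on the cubic or sextic resolvent algebra modulo $F$.
Over $\overline F$ these come from doubly transitive actions of $S_n$, so they
are irreducible.

A point $x\in V_k^\sst$ is called {\em generic} if $R(x)$ is a generic field
extension of $k$.

\subsection{Weights and cocharacters}
Let $T$ and $N$ be the images in $G$ of the diagonal matrices and of the upper
triangular unipotent matrices. We identify $N$ with the latter group.
The roots in $N$ are the positive roots, and $\alpha_1,\dots,\alpha_r$ are the
simple ones. Let $\Lambda$ be the lattice of cocharacters of $T$. An element
$\lam\in\Lambda\otimes\R$ is determined by $\pr\chi\lam$ and the
$\pr{\alpha_i}\lam$. It is {\em dominant} if all $\pr{\alpha_i}\lam\geq0$.

The standard basis of $V$ consists of weight vectors of $d$ distinct weights
$\beta$, and we write $x=(x_\beta)$. In additive notation $\sum\beta=2\chi$.

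\begin{defn}
For dominant $\lam\in\Lambda\otimes\R$ we put
\[
|\lam|=\sum_{i=1}^r\pr{\alpha_i}\lam,\qquad
\delta(\lam)=\sum_{\alpha>0}\pr\alpha\lam,\qquad
\tau(\lam)=\delta(\lam)-\sum_\beta\max(0,-\pr\beta\lam).
\]
\end{defn}

The function $\tau$ is concave and positively homogeneous, and
\begin{equation}\label{eq:positive}
\sum_\beta\max(0,\pr\beta\lam)=2\pr\chi\lam+\delta(\lam)-\tau(\lam).
\end{equation}

\section{Parameterization of extensions by integral orbits}
\label{sec:parameterization}

When $\co$ is not a principal ideal domain, a single lattice in $V_k$ does not
represent every extension. Following \cite{dawr,taniguchi,bsw}, we use finitely
many lattices. For $g\in G_{\Af}$ we put
\[
L(g)=V_k\cap g^{-1}V_{\widehat\co},\qquad
\Gamma(g)=G_k\cap g^{-1}G_{\widehat\co}\,g,
\]
and let $\aaa(g)$ be the fractional ideal of the idele $\chi(g)$. Then $L(g)$ is
a lattice in $V_\infty$, and $\Gamma(g)$ is an arithmetic group preserving it.

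\begin{defn}
The group $G_k$ acts on the pairs $(x,G_{\widehat\co}g)$ with
$x\in L(g)\cap V_k^\sst$ by
$\gamma(x,G_{\widehat\co}g)=(\gamma x,G_{\widehat\co}g\gamma^{-1})$.
An orbit $[x,g]$ of this action is called an {\em integral orbit}, and $\cX$ is
the set of all of them. The {\em algebra} of $[x,g]$ is the $k$-algebra $R(x)$,
and its {\em discriminant} is the integral ideal
\[
\ddd=\aaa(g)^2P(x).
\]
We call $[x,g]$ {\em generic} if $x$ is generic, and {\em maximal} if $R(g_vx)$
is a maximal order over $\co_v$ for all finite $v$.
Let $\cX(X)$ be the set of integral orbits with $\cN(\ddd)\leq X$.
\end{defn}

\begin{prop}\label{prop:parameterization}
\begin{enumerate}[{\rm (1)}]
\item Every \'etale $k$-algebra $K$ of degree $n$ is the algebra of exactly one
maximal integral orbit.
\item An integral orbit $[x,g]$ with algebra $K$ is maximal if and only if
$\cN(\ddd)=\cN(\Delta_{K/k})$. In that case the Steinitz class of $K$ is the
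class of $\aaa(g)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:known} (1), $K$ determines $x$ up to $G_k$.
By Proposition \ref{prop:known} (3), for each $v$ there is exactly one coset
$G_{\co_v}g_v$ such that $g_vx$ is integral and $R(g_vx)$ is maximal.
This is the trivial coset when $x$ is integral and $P(x)$ is a unit at $v$.
Hence we have (1).

At $v$ the ideal $\ddd$ is generated by $P(g_vx)$, the discriminant of an order
in $K\otimes k_v$. So $\Delta_{K/k}$ divides $\ddd$, with equality exactly when
the orbit is maximal. Let $e_1,\dots,e_n$ be the distinguished basis of $R(x)$,
and write $\bigwedge^n\co_K=\mathfrak b\,e_1\wedge\dots\wedge e_n$.
Then $\Delta_{K/k}=\mathfrak b^2P(x)$. For a maximal orbit this gives
$\mathfrak b^2=\aaa(g)^2$, and so $\mathfrak b=\aaa(g)$.
\end{proof}

The set $G_{\widehat\co}\backslash G_{\Af}/G_k$ is finite, because the class
number of $k$ is finite. If $g_1,\dots,g_h$ represent it, then
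\begin{equation}\label{eq:classical}
\cX=\coprod_{i=1}^h\Gamma(g_i)\backslash\bigl(L(g_i)\cap V_k^\sst\bigr).
\end{equation}

\section{An inequality for the cusps}\label{sec:cusp}

In this section we restrict the cocharacters whose boxes can contain a
nonsingular or a generic point. Let $\lie$ be the Lie algebra of $G$.
For $\lam\in\Lambda$, let $V_j$ be the subspace on which $\lam(t)$ acts by $t^j$.
We define $V_{\geq j}$, $V_{<j}$, $\lie_j$, $\lie_{\geq j}$ and $\lie_{<j}$
in the obvious way. When $\lam$ has to be shown we write $V_{\geq0}(\lam)$.

\begin{lem}\label{lem:weak}
Let $\lam\in\Lambda$ be dominant and nonzero, and let $x\in V_{\geq0}(\lam)$ lie
in $V_k^\sst$. Then $\pr\chi\lam>0$ and $\tau(\lam)\geq0$.
\end{lem}
\begin{proof}
Let $x_0=\lim_{t\to0}\lam(t)x$ be the component of $x$ in $V_0$. It is fixed by
the image of $\lam$. Since nonsingular points have finite stabilizers,
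$P(x_0)=0$. As $P(\lam(t)x)=t^{2\pr\chi\lam}P(x)$, we get $\pr\chi\lam>0$.

The linear map $\mu\colon\lie\to V$, $\xi\mapsto\xi x$, is injective because
$Z_x$ is finite. It is therefore bijective. Since $x\in V_{\geq0}$, we have
$\mu(\lie_{\geq j})\subset V_{\geq j}$, and hence
\begin{equation}\label{eq:filtration}
\dim V_{<j}\leq\dim\lie_{<j}\qquad(j\in\Z).
\end{equation}
A vector of weight $-w<0$ lies in the subspace indexed by ``$<j$'' for exactly
$w$ integers $j\leq0$. Thus
\begin{equation}\label{eq:tausum}
\tau(\lam)=\sum_{j\leq0}\bigl(\dim\lie_{<j}-\dim V_{<j}\bigr),
\end{equation}
which is nonnegative by \eqref{eq:filtration}.
\end{proof}

\begin{lem}\label{lem:strict}
In Lemma \ref{lem:weak}, assume also that $x$ is generic and $|\lam|>0$.
Then $\tau(\lam)>0$.
\end{lem}
\begin{proof}
Suppose that $\tau(\lam)=0$. By \eqref{eq:tausum}, equality holds in
\eqref{eq:filtration} for all $j\leq0$. Hence
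\begin{equation}\label{eq:equality}
\mu(\lie_{\geq j})=V_{\geq j}\qquad(j\leq0).
\end{equation}
Put $W=V_{\geq0}$. The restriction $P|_W$ is nonzero, since $x\in W$. We will
show that it both is and is not a square in the function field $\overline k(W)$.

Let $Q$ be the parabolic subgroup with Lie algebra $\lie_{\geq0}$. It preserves
$W$, and it is proper because $|\lam|>0$. The group $H=Z_x\cap Q$ is defined over
$k$. By Proposition \ref{prop:known} (2) and the genericity of $x$, the group of
$\overline k$-points of $Z_x$ is $S_n$, and the Galois group of $k$ induces all of
its inner automorphisms. So $H$ is a normal subgroup of $S_n$. It is not all of
$S_n$, since $Z_x\not\subset Q$. Therefore $H$ lies in the commutator subgroup
$A_n$, and $\chi$ is trivial on $H$.
By \eqref{eq:equality} we have $\dim Q=\dim W$, so the orbit $Qx\cong Q/H$ is
open in $W$. The character $\chi$ descends to a regular function $\psi$ on this
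orbit, and $P=P(x)\psi^2$ there. Thus $P|_W$ is a square in $\overline k(W)$.

On the other hand, \eqref{eq:equality} shows that $\mu$ induces a bijection
$\lie_j\to V_j$ on the graded pieces for every $j<0$. This bijection is
$\xi\mapsto\xi x_0$. Let $N^-$ be the unipotent subgroup with Lie algebra
$\lie_{<0}$, and consider
\[
f\colon N^-\times W\longrightarrow V,\qquad(\nu,w)\longmapsto\nu w.
\]
Its differential at $(1,x_0)$ is $(\xi,w)\mapsto\xi x_0+w$, which is bijective.
So $f$ is \'etale at $(1,x_0)$. The hypersurface $P=0$ is reduced and passes
through $x_0$. Its inverse image under $f$ is therefore nonempty and reduced near
$(1,x_0)$. But $P(f(\nu,w))=P(w)$, because $\chi$ is trivial on $N^-$.
Hence $P|_W$ has an irreducible factor of multiplicity one over $\overline k$,
and it is not a square. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:cusp}
There is a positive integer $\kappa$ such that the following hold for all
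dominant $\lam\in\Lambda$.
\begin{enumerate}[{\rm (1)}]
\item If $V_{\geq0}(\lam)$ meets $V_k^\sst$, then $\tau(\lam)\geq0$ and
$|\lam|\leq\kappa\pr\chi\lam$.
\item If $V_{\geq0}(\lam)$ contains a generic point, then
$|\lam|\leq\kappa\,\tau(\lam)$.
\end{enumerate}
\end{prop}
\begin{proof}
For $x\in V_k^\sst$, let $C(x)$ be the cone of dominant
$\lam\in\Lambda\otimes\R$ with $\pr\beta\lam\geq0$ whenever $x_\beta\neq0$.
Only finitely many cones arise in this way. Each of them is generated by finitely
many nonzero elements of $\Lambda$, which we fix.

By Lemma \ref{lem:weak}, the inequalities in (1) hold for all these generators
when $\kappa$ is large. By Lemmas \ref{lem:weak} and \ref{lem:strict}, the same
is true of (2) for the generators of the cones $C(x)$ with $x$ generic.
Since $|\lam|$ and $\pr\chi\lam$ are linear, while $\tau$ is concave and
homogeneous, the inequalities pass to nonnegative linear combinations.
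\end{proof}

\section{Reduction theory at the infinite places}\label{sec:reduction}

In this section we choose one representative of each integral orbit, and then
spread it over a known number of points of a box.

\subsection{A semialgebraic set of representatives}
The real vector space $V_\infty$ has the $\Q$-structure $V_k$. By
{\em semialgebraic} we mean semialgebraic over the field of real algebraic
numbers. By the Tarski--Seidenberg theorem \cite{bcr}, such sets are preserved by
projections, and each is a Boolean combination of finitely many inequalities with
integer coefficients.

Let $\cK\subset G_\infty$ be the image of the product of the standard orthogonal
and unitary groups, which is a maximal compact subgroup. Let $T^+$ be the image
of the diagonal matrices with positive entries at all infinite places. The
Iwasawa decomposition is $G_\infty=N_\infty T^+\cK$. We have $T^+=A\times T^1$,
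where $A$ is the identity component of $T_\R$, embedded diagonally, and $T^1$
consists of the elements on which every character of $T$ has norm one.

The set $V_\infty^\sst$ is a finite union of open $G_\infty$-orbits with finite
stabilizers. Every finite subgroup of $G_\infty$ is conjugate into $\cK$. So each
orbit contains a point $x_j$ whose stabilizer lies in $\cK$. This condition is
semialgebraic, so we may take $x_j$ with algebraic coordinates.

\begin{defn}
For $x\in V_\infty^\sst$ we define $u(x)\in N_\infty$ and $t(x)\in T^+$ by
$x\in u(x)t(x)\cK x_j$. These are well defined semialgebraic functions.
\end{defn}

For $\nu\in N_\infty$ and $a\in T^+$ we have
\begin{equation}\label{eq:equivariance}
u(\nu x)=\nu u(x),\quad t(\nu x)=t(x),\quad
u(ax)=au(x)a^{-1},\quad t(ax)=at(x).
\end{equation}

Fix a $\Z$-basis of $\co$. For a positive integer $q$, let $N_0\subset N_k$
consist of the matrices whose entries above the diagonal lie in $q\co$. Let
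$\omega\subset N_\infty$ consist of those whose entries above the diagonal lie in
the half-open fundamental parallelepiped of $q\co$. Left multiplication by an
elementary matrix at the position $(i,j)$ translates the entry $(i,j)$, and
otherwise changes only entries $(i,l)$ with $l>j$. By treating the entries in
increasing order of $j-i$, we see that $\omega$ meets each coset $N_0u$ exactly
once.

The {\em coordinates} of $x\in V_\infty$ will be the $dD$ real numbers that
express the $qx_\beta$ in our basis of $\co$. The points with integer coordinates
form the lattice $q^{-1}V_\co$.

\begin{prop}\label{prop:reduction}
There exist a finite family $(g_s)_{s\in\Sigma}$ in $G_{\Af}$, an integer $q$, and
semialgebraic sets $\cF_s\subset V_\infty^\sst$ and $\Omega\subset T^+$ with the
following properties. We put $L_s=L(g_s)$.
\begin{enumerate}[{\rm (1)}]
\item Each $L_s$ is stable under $N_0$ and is contained in $q^{-1}V_\co$.
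\item Every integral orbit is $[y,g_s]$ for exactly one pair $(s,y)$ with
$y\in L_s\cap\cF_s$.
\item The sets $\lam(2)\Omega$, $\lam\in\Lambda$, are disjoint. If $y\in\cF_s$,
then $u(y)\in\omega$ and $t(y)\in\lam(2)\Omega$ for a dominant $\lam$.
\item The set $\cR=\{x\mid u(x)\in\omega,\ t(x)\in\Omega\}$ has compact closure in
$V_\infty^\sst$. All coordinates of its points are less than $1/2$ in absolute
value.
\end{enumerate}
\end{prop}
\begin{proof}
For a rational number $c_0>0$ put
$A(c_0)=\{a\in A\mid\alpha_i(a)\geq c_0\text{ for all }i\}$.
We use two facts from reduction theory \cite[\S\S13, 15]{borel}, applied to the
restriction of scalars of $G$. Let $\Gamma\subset G_k$ be arithmetic. First,
$G_\infty=\Gamma C\mathfrak S$ for a finite set $C\subset G_k$ and a Siegel set
$\mathfrak S=\omega'A(c_0)\Omega^1\cK$, where $\omega'\subset N_\infty$ and
$\Omega^1\subset T^1$ are relatively compact. Second, for any such $C$ and any
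Siegel set, only finitely many $\gamma\in\Gamma$ satisfy
$\gamma C\mathfrak S\cap C\mathfrak S\neq\emptyset$.

We apply this to the groups $\Gamma(g_i)$ in \eqref{eq:classical}, and obtain
finite sets $C_i$. We may use the same $c_0$ and the same compact semialgebraic
$\Omega^1$ for all $i$. Let $\Sigma$ be the set of pairs $s=(i,c)$ with
$c\in C_i$, and put $g_s=g_ic$. Choose $q$ such that $N_0\subset\Gamma(g_s)$ and
$qL_s\subset V_\co$ for all $s$. This gives (1). Since
$cN_0c^{-1}\subset\Gamma(g_i)$ and $N_\infty=N_0\omega$, we may take
$\omega'=\omega$.

Let $\cG$ be the set of $x$ with $u(x)\in\omega$ and $t(x)\in A(c_0)\Omega^1$.
The set $C_i\cG$ meets every $\Gamma(g_i)$-orbit in $V_\infty^\sst$. Two of its
points in the same orbit differ by an element of a fixed finite subset of
$\Gamma(g_i)$. So the points of $C_i\cG$ that are lexicographically least among
the points of $C_i\cG$ in their orbit form a semialgebraic set of representatives.
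We write it as a disjoint union $\coprod_{c\in C_i}c\,\cF_{(i,c)}$ with
semialgebraic $\cF_{(i,c)}\subset\cG$. As $[cy,g_i]=[y,g_ic]$, (2) follows from
\eqref{eq:classical}.

Let $\Omega_A\subset A$ be defined by $1\leq\psi(a)<2$, where $\psi$ runs through
a basis of the character group of $T$. Its translates by the $\lam(2)$ partition
$A$. We replace $\Omega_A$ by a translate on which all $\alpha_i\leq c_0$. If
$\lam(2)\Omega_A$ meets $A(c_0)$, then $\lam$ is dominant. Thus
$\Omega=\Omega_A\Omega^1$ satisfies (3).

Finally, $\cR=\bigcup_j\omega\Omega\cK x_j$ has compact closure in
$V_\infty^\sst$. If we multiply $\Omega$ by the scalar $2^{-l}$, then $\cR$ is
multiplied by $2^{-l}$ and (3) remains true. For large $l$ we obtain (4).
\end{proof}

\subsection{The boxes}
\begin{defn}
For $\lam\in\Lambda$, let $B_\lam$ be the set of $x\in q^{-1}V_\co$ such that, for
every $\beta$, the $D$ coordinates belonging to $x_\beta$ lie in
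$[-2^{\pr\beta\lam-1},2^{\pr\beta\lam-1})$.
\end{defn}

This interval contains exactly $2^{\max(0,\pr\beta\lam)}$ integers, and it
contains no nonzero integer if $\pr\beta\lam\leq0$. Hence, by
\eqref{eq:positive}, for dominant $\lam$ we have
\begin{equation}\label{eq:box}
B_\lam\subset V_{\geq0}(\lam),\qquad
\#B_\lam=2^{D(2\pr\chi\lam+\delta(\lam)-\tau(\lam))}.
\end{equation}

\begin{lem}\label{lem:lifts}
Let $y\in L_s\cap\cF_s$, and let $\lam$ be as in Proposition
\ref{prop:reduction} {\rm (3)}.
\begin{enumerate}[{\rm (1)}]
\item Exactly $2^{D\delta(\lam)}$ points $x\in N_0y$ satisfy
$\lam(2)^{-1}x\in\cR$, and they all lie in $B_\lam$.
\item The discriminant of $[y,g_s]$ satisfies
$\cN(\ddd)\geq c_12^{2D\pr\chi\lam}$, where $0<c_1\leq1$ is a rational constant.
\end{enumerate}
\end{lem}
\begin{proof}
Put $a=\lam(2)$. By \eqref{eq:equivariance}, the map $u$ is a bijection from
$N_0y$ to $N_0u(y)$, and for $x\in N_0y$ the condition $a^{-1}x\in\cR$ means
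$u(x)\in a\omega a^{-1}$. Conjugation by $a$ multiplies the entry belonging to a
root $\alpha$ by $2^{\pr\alpha\lam}$. Since $\lam$ is dominant, $aN_0a^{-1}$ is a
subgroup of $N_0$ of index $2^{D\delta(\lam)}$. The set $N_0u(y)$ is a union of
that many cosets of $aN_0a^{-1}$, and each of them meets $a\omega a^{-1}$ exactly
once. This gives the number of points. They lie in $L_s\cap a\cR$, which is
contained in $B_\lam$ by Proposition \ref{prop:reduction} (1) and (4).

For one of these points $x$, we have $P(y)=P(x)=2^{2\pr\chi\lam}P(a^{-1}x)$.
The absolute norm of $P$ is bounded below on $\cR$ by a positive constant, and
there are only finitely many ideals $\aaa(g_s)$. This proves (2).
\end{proof}

\section{The basic trial}\label{sec:trial}

In this section we describe a procedure which either fails or returns an
integral orbit, and we compute the probability of each outcome.

\subsection{Computation with points}
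We use the following standard facts. Arithmetic and greatest common divisors of
$l$-bit integers take time $\tO(l)$. For a polynomial of bounded degree, with
coefficients at most $2^l$ and leading coefficient at least $2^{-l}$ in absolute
value, all complex roots can be approximated to within $2^{-l}$ in time $\tO(l)$
\cite{pan}.

\begin{lem}\label{lem:computation}
Let the coordinates of $x\in V_k$ be rational numbers of at most $l$ bits.
Each of the following can be done in time $\tO(l)$.
\begin{enumerate}[{\rm (1)}]
\item Decide whether $x$ lies in a fixed semialgebraic set or a fixed lattice.
\item If $P(x)\neq0$, find the unique $y\in N_0x$ with $u(y)\in\omega$.
\item If $P(x)\neq0$, decide whether $R(x)$ is a field and whether $x$ is generic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) needs only a bounded number of arithmetic operations.

For (2) we reduce the entries of $u(x)$ one after another, as in Section
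\ref{sec:reduction}. It is enough to compute $\lfloor f(x)\rfloor$ for a fixed
real semialgebraic function $f$. The graph of $f$ is described by the signs of
finitely many integral polynomials $F_j(x,z)$. The number $f(x)$ is a root of
some $F_j(x,\cdot)$ that is not identically zero, since otherwise all the signs
would be constant for $z$ near $f(x)$. Approximating these roots gives a bounded
list of candidates for $\lfloor f(x)\rfloor$, each of $O(l)$ bits. The condition
$z\leq f(x)<z+1$ is semialgebraic, so we can test them.

For (3) we scale $x$ into $V_\co$. Some element of a fixed finite list of
integral combinations of the basis of $R(x)$ has a separable characteristic
polynomial $F$. This is because the discriminant is a nonzero polynomial of
bounded degree in the coefficients of the combination. Let
$\theta_1,\dots,\theta_n$ be the roots of $F$. For the same reason,
\[
F^*(z)=\prod_{\sigma\in S_n}\Bigl(z-\sum_{i=1}^nb_i\theta_{\sigma(i)}\Bigr)
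\]
is separable for some $(b_i)$ in a fixed finite subset of $\Z^n$. Its
coefficients are fixed polynomials in those of $F$. Now $R(x)$ is a field if and
only if $F$ is irreducible over $k$, and $x$ is generic if and only if $F^*$ is.

Both polynomials are monic with coefficients in $\co$, and so is any monic factor
over $k$. Under each complex embedding of $k$, a factor is determined by a subset
of the roots. Approximating the roots to $O(l)$ bits and rounding therefore gives
a bounded list of possible factors. We test them by exact division.
\end{proof}

\subsection{The procedure}
Choose $b$ with $2^b\geq\#\Sigma$, and regard $\Sigma$ as a subset of
$\{1,\dots,2^b\}$. For $X\geq1$, let $e\geq0$ be the largest integer with
$c_12^{2De}\leq X$.

\begin{defn}\label{defn:trial}
Let $m\geq1$ be a power of two. The {\em trial} $\mathcal T(X,m)$ consists of the
following steps.
\begin{enumerate}[(i)]
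\item Choose $s\in\{1,\dots,2^b\}$ uniformly. Fail unless $s\in\Sigma$.
\item Choose independent integers $l_0,l_1,\dots,l_r\geq0$ with
\[
\Pr(l_0=j)=2^{-1-j},\qquad
\Pr(l_i=j)=(2m)^{-1}2^{-\lfloor j/m\rfloor}\quad(1\leq i\leq r).
\]
Fail unless there is $\lam\in\Lambda$ with $\pr\chi\lam=e-l_0$ and
$\pr{\alpha_i}\lam=l_i$ for $1\leq i\leq r$.
\item Put
\[
E=(2D-1)l_0+D\tau(\lam)-\sum_{i=1}^r\lfloor l_i/m\rfloor.
\]
Fail if $E<0$. Otherwise continue with probability $2^{-E}$, and fail with the
remaining probability.
\item Choose $x\in B_\lam$ uniformly. Fail unless $\lam(2)^{-1}x\in\cR$.
\item Find $y\in N_0x$ with $u(y)\in\omega$. Fail unless $y\in L_s\cap\cF_s$ and
$[y,g_s]\in\cX(X)$. Otherwise return $[y,g_s]$.
\end{enumerate}
\end{defn}

All these choices can be made exactly with fair coins.

\begin{prop}\label{prop:trial}
The trial $\mathcal T(X,m)$ takes expected time $\tO(m+\log X)$. It returns a
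given orbit in $\cX(X)$ with probability exactly
\[
\pi(X,m)=2^{-b-1-2De}(2m)^{-r}\gg m^{-r}X^{-1}
\]
in each of the following cases.
\begin{enumerate}[{\rm (1)}]
\item The orbit is generic and $m\geq\kappa$.
\item The orbit is arbitrary and $m>\kappa e$.
\end{enumerate}
\end{prop}
\begin{proof}
All the numbers that occur have $O(1+\log X+\sum l_i)$ bits, and the same bound
holds for the number of coin tosses apart from $O(\log m)$ in step (ii). The
variables $l_0$ and $l_i/m$ have geometric tails. So the bound on the time
follows from Lemma \ref{lem:computation}.

Write the given orbit as $[y,g_s]$ with $y\in L_s\cap\cF_s$, and let $\lam$ be the
dominant cocharacter with $t(y)\in\lam(2)\Omega$. By Proposition
\ref{prop:reduction} (2), a trial that returns this orbit must choose this $s$
and arrive at this $y$. It must also choose this $\lam$. Indeed $t(x)=t(y)$, and
step (iv) places $t(x)$ in the translate of $\Omega$ belonging to the chosen
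cocharacter, and these translates are disjoint.

By Lemma \ref{lem:lifts} (2) we have $l_0=e-\pr\chi\lam\geq0$, so $\lam$ can be
chosen in step (ii). By Lemma \ref{lem:lifts} (1) and \eqref{eq:box}, the space
$V_{\geq0}(\lam)$ contains a point of $N_0y$. Hence Proposition \ref{prop:cusp}
applies, and $\tau(\lam)\geq0$. In case (1) it gives
\[
\sum_{i=1}^r\lfloor l_i/m\rfloor\leq|\lam|/\kappa\leq\tau(\lam).
\]
In case (2) it gives $l_i\leq\kappa\pr\chi\lam\leq\kappa e<m$ for $1\leq i\leq r$,
so this sum is zero. In both cases $E\geq0$. The probability of passing steps
(i)--(iii) with our $s$ and $\lam$ is therefore
\[
2^{-b}\cdot2^{-1-l_0}(2m)^{-r}2^{-\sum\lfloor l_i/m\rfloor}\cdot2^{-E}
=2^{-b-1}(2m)^{-r}\,2^{-2Dl_0-D\tau(\lam)}.
\]
By Lemma \ref{lem:lifts} (1) and \eqref{eq:box}, steps (iv) and (v) then arrive
at $y$ with probability
\[
\frac{2^{D\delta(\lam)}}{\#B_\lam}=2^{D\tau(\lam)-2D(e-l_0)}.
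\]
The product of these two probabilities is $\pi(X,m)$. Its lower bound follows
from $2^{2De}\leq X/c_1$.
\end{proof}

From now on $m_0$ is a fixed power of two with $m_0\geq\kappa$. The probabilities
of the outcomes of $\mathcal T(X,m_0)$ have sum at most one, so we recover the
known bound
\begin{equation}\label{eq:upper}
\#\{\text{generic orbits in }\cX(X)\}\ll X.
\end{equation}

\section{Sampling theorems}\label{sec:sampling}

We now repeat the trial until it returns an orbit of the desired kind. Suppose
that one round has expected cost $C$, and accepts each member of a set $Y$ with
the same probability $\pi$ and nothing else. Then the first accepted member is
uniform on $Y$. The expected number of rounds is $(\pi\#Y)^{-1}$, and by Wald's
identity the expected total cost is $C(\pi\#Y)^{-1}$.

We use the following counting theorems. Over $\Q$, the number of generic quartic
or quintic fields of a given signature with discriminant at most $X$ in absolute
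value is asymptotic to a positive multiple of $X$ \cite{bhq,bhqq}. Over any $k$,
the same is true of $\#\cE_n^\gen(X)$, and the Steinitz classes of these
extensions are equidistributed \cite{bsw}. So each of these sets has $\gg X$
members whenever it is not empty.

\subsection{Orders and fields over the rational numbers}
Let $k=\Q$ and $n=4,5$. Then $\cX=\widetilde G_\Z\backslash(V_\Z\cap V_\Q^\sst)$.
By \cite{bh3,bh4}, this is the set of isomorphism classes of pairs $(R,S)$, where
$R$ is a ring of rank $n$ with nonzero discriminant and $S$ is a cubic or sextic
resolvent ring of $R$. We need two more known results.
\begin{enumerate}[(a)]
\item The number of generic orbits in $\cX(X)$ whose ring is not maximal at a
prime $p$ is $O(X/p^2)$, uniformly in $p$
(\cite[Proposition 23]{bhq}, \cite[Proposition 19]{bhqq}).
\item Let $n=4$, and let $c$ be the greatest common divisor of the $2\times2$
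minors of the $2\times6$ coefficient matrix of $x\in V_\Z$. Then $c$ is the
largest integer such that $R(x)=\Z+cR_0$ for a quartic ring $R_0$, and $R(x)$ has
exactly $\sigma(c)=\sum_{a\mid c}a$ cubic resolvents \cite{bh3}.
\end{enumerate}

\begin{thm}\label{thm:Q}
Let $n=4$ or $5$. Consider the generic fields of degree $n$ of a fixed signature,
and the orders in such fields, with discriminant at most $X$ in absolute value.
\begin{enumerate}[{\rm (1)}]
\item The pairs of such an order and a resolvent ring can be sampled exactly
uniformly in expected time $\tO(\log X)$.
\item For $n=4$, so can the orders themselves.
\item The fields can be sampled within total variation distance $\varepsilon$ of
the uniform distribution in expected time $\varepsilon^{-1}(\log X)^{O(1)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Y$ be the set of generic orbits in $\cX(X)$ with the given signature. It
contains the maximal ones, so $\#Y\gg X$. In one round we run
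$\mathcal T(X,m_0)$ and accept its output if it lies in $Y$. The signature is a
semialgebraic condition, so by Lemma \ref{lem:computation} a round has expected
cost $\tO(\log X)$. By Proposition \ref{prop:trial} (1), all members of $Y$ are
accepted with the same probability $\pi\gg X^{-1}$. This proves (1).

For (2) we compute $c$ as in (b) and keep the orbit with probability
$1/\sigma(c)$. An order in a generic quartic field has no nontrivial
automorphism, so it comes from exactly $\sigma(c)$ orbits. Each order is thus
accepted with probability $\pi$. We find $\sigma(c)$ by trial division and make
the last random choice, in expected time $O(c^2)$. The discriminant of $\Z+cR_0$
is $c^6$ times that of $R_0$. By \eqref{eq:upper}, the number of orbits in $Y$
with a given $c$ is therefore $O(\sigma(c)X/c^6)$. As $\pi\ll X^{-1}$, these steps
add $O(\sum_c\sigma(c)c^{-4})=O(1)$ to the expected cost of a round. This proves
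(2).

For (3), let $Y_M\subset Y$ consist of the orbits whose ring is maximal at all
primes $p\leq M$, and let $Y_{\max}$ consist of the maximal orbits. Maximality at
a given prime can be tested in polynomial time \cite{bule}, and only primes
$p\leq X$ need to be tested. Since $\#Y_M\geq\#Y_{\max}\gg X$, we can sample
$Y_M$ uniformly in expected time $M(\log X)^{O(1)}$. By (a), the total variation
distance between the uniform distributions on $Y_M$ and $Y_{\max}$ is
\[
\frac{\#(Y_M\setminus Y_{\max})}{\#Y_M}\ll\sum_{p>M}p^{-2}\ll M^{-1}.
\]
We return the algebra of the sampled orbit. It is always a field of the required
kind, and passing to it does not increase the distance. By Proposition
\ref{prop:parameterization}, the uniform distribution on $Y_{\max}$ gives the
uniform distribution on the fields. It remains to take for $M$ a sufficiently
large constant multiple of $\varepsilon^{-1}$.
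\end{proof}

\subsection{Extensions of a number field}
\begin{thm}\label{thm:k}
Let $k$ be any number field, $n\in\{3,4,5\}$, and $\aaa$ an ideal class. With an
oracle that factors integers up to $X$, each of $\cE_n(X)$, $\cE_n^\gen(X)$ and
$\cE_n^\gen(X,\aaa)$ can be sampled exactly uniformly in expected time
$(\log X)^{O(1)}$. For the last two sets the expected number of calls to the
oracle is $O(1)$.
\end{thm}
\begin{proof}
We first explain how to test an output $[y,g_s]$ for maximality when $K=R(y)$ is
a field. The oracle factors the integer $\cN(\ddd)\leq X$. The $\co$-algebra
$R(qy)$ is an order in $K$, and its discriminant over $\Z$ is $\cN(\ddd)$ times
one of finitely many fixed rational numbers. So we know all the primes dividing
this discriminant, and we can compute $\co_K$ in polynomial time \cite{bule}.
This gives $\cN(\Delta_{K/k})=|\Delta_{K/\Q}|/|\Delta_{k/\Q}|^n$. By Proposition
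\ref{prop:parameterization} (2), the orbit is maximal exactly when this number is
$\cN(\ddd)$. In that case the Steinitz class is that of $\aaa(g_s)$, and so it is
read off from $s$.

For $\cE_n^\gen(X)$ we run $\mathcal T(X,m_0)$ and accept the generic maximal
orbits. For $\cE_n^\gen(X,\aaa)$ we also require $\aaa(g_s)$ to lie in the class
$\aaa$. By Propositions \ref{prop:parameterization} and \ref{prop:trial} (1),
each member of the set is accepted with the same probability $\gg X^{-1}$. The
expected number of rounds is bounded, and a round calls the oracle at most once.

For $\cE_n(X)$, let $m$ be the least power of two greater than $\kappa e$, so that
$m\ll\log X$. We run $\mathcal T(X,m)$ and accept the maximal orbits whose algebra
is a field. By Proposition \ref{prop:trial} (2), each member of $\cE_n(X)$ is
accepted with the same probability $\gg X^{-1}(\log X)^{-r}$. Since
$\#\cE_n(X)\gg X$, the expected number of rounds is $O((\log X)^r)$.
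\end{proof}

\begin{rem}
The oracle can be replaced by the factoring algorithm of Lenstra and Pomerance
\cite{lepo}. We then obtain exact samplers without an oracle, with expected time
at most $\exp((1+o(1))\sqrt{\log X\log\log X})$.
\end{rem}

\begin{rem}
For $n=3$, Taniguchi \cite[\S3]{taniguchi} identifies the orbits in
\eqref{eq:classical} with the isomorphism classes of cubic algebras over $\co$ of
nonzero discriminant. The proof of Theorem \ref{thm:Q} (1) therefore samples
exactly uniformly, in expected time $\tO(\log X)$, the $\co$-orders in generic
cubic extensions of $k$ whose discriminant has norm at most $X$.
For $k=\Q$ this follows from \cite{gundlach}.
\end{rem}

\end{document}
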